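\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\srank}{\operatorname{srank}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf BOTTOM SCHUR $Q$-FUNCTIONS AND THE\\ ANDREWS--GORDON IDENTITIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\hat Q_\lambda$ be the part of the power sum expansion of Schur's
function $Q_\lambda$ having the fewest factors. It records the values of a
spin character of the symmetric group on the odd-order classes with the
fewest cycles on which it can be nonzero. We find a product formula for
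$\hat Q_\lambda$ and determine the span of these functions. A basis is
indexed by the strict partitions which, for some $m$, have $2m-1$ parts,
among them $2,4,\ldots,2m-2$. The span is the solution space of one
generating series of third order differential equations.

Graded by $(|\lambda|+\srank\lambda)/2$, the span is enumerated by
partitions into parts not congruent to $0$ or $\pm3$ modulo $7$. Two natural
subfamilies of strict partitions give the other two Andrews--Gordon products
of modulus $7$.
\end{abstract}

\section{Introduction}

A partition is \emph{strict} if its parts are distinct. For a strict
partition $\lambda$, let $S(\lambda)$ be its set of parts, with $0$ adjoined
when the number of parts is odd. This identifies strict partitions with the
finite sets of nonnegative integers of even cardinality. The \emph{shifted
rank} $\srank\lambda$ is the number of odd elements of $S(\lambda)$ or the
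number of even elements, whichever is larger.

Clifford \cite{Cl} proved that $\srank\lambda$ is the least number of bars in
a bar tableau of shape $\lambda$. It follows that every product of power sums
occurring in $Q_\lambda$ has at least $\srank\lambda$ factors. His conjecture
that this bound is always attained was proved by Chen, Dou, Tang and Yang
\cite{CDTY}. The terms attaining the bound form the \emph{bottom Schur
$Q$-function} $\hat Q_\lambda$.

These functions are far from linearly independent, and the problem solved
here is to find their span, a basis for it, and its dimension. For ordinary
Schur functions the corresponding problem was solved by Clifford and Stanley
\cite{CS}, and the answer is governed by the first Rogers--Ramanujan
identity. We know of no earlier answer, proved or conjectured, for the
$Q$-functions.

In Section \ref{sec:product} we encode $\hat Q_\lambda$ by a symmetric
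polynomial and factor it as an alternant times a Pfaffian. Polynomials of
this form are known in physics. They are the edge excitations, studied by
Milovanovi\'c and Read \cite{MiR}, of the Pfaffian state of Moore and Read
\cite{MR}, and they vanish when three variables coincide. The space of all
symmetric polynomials with this vanishing property was enumerated by Feigin
and Stoyanovsky \cite{FS}, whose filtration we use. Our contributions are the
identification of this space with the span of the $\hat Q_\lambda$, and the
bases of Section \ref{sec:space}. We compute dimensions in Section
\ref{sec:dim}. In Section \ref{sec:relations} we deduce all linear relations
satisfied by the corresponding spin character values.

\section{Definitions}\label{sec:def}

Our reference for symmetric functions is \cite{Mac}, where the $Q$-functions
are treated in Section III.8. For odd $a\ge1$ put $t_a=2p_a/a$, and let
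$\Gamma=\Q[t_1,t_3,t_5,\ldots]$. The \emph{degree} of an element of $\Gamma$
always means its degree as a polynomial in the $t_a$. Write $\Gamma^k$ for
the homogeneous part of degree $k$.

Let $\tau(z)=\sum_{a\text{ odd}}t_az^a$, and define $Q_{a,b}=-Q_{b,a}$ by
\begin{equation}\label{eq:two}
\sum_{a,b\ge0}Q_{a,b}\,z^aw^b
=\frac{z-w}{z+w}\left(e^{\tau(z)+\tau(w)}-1\right).
\end{equation}
Schur's Pfaffian formula is
\begin{equation}\label{eq:pf}
Q_\lambda=\Pf\,(Q_{a,b})_{a,b\in S(\lambda)},
\end{equation}
with $S(\lambda)$ listed in decreasing order. We define $\hat Q_\lambda$ to
be the component of $Q_\lambda$ of degree $\srank\lambda$. That it is the
lowest nonzero component will follow again from Theorem \ref{th:product} and
Lemma \ref{l:special}. For instance,
\[
Q_{31}=-t_3t_1+\tfrac1{12}t_1^4,\qquad \hat Q_{31}=-t_3t_1 .
\]

If $\srank\lambda=k$, then $S(\lambda)$ has $k$ elements of one parity and
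$k-2j$ of the other, for some $j\ge0$. We call $j$ the \emph{excess} of
$\lambda$. Thus $|S(\lambda)|=2m$, where $m=k-j$.

Write $\Sym(x_1,\ldots,x_k)$ for the ring of symmetric polynomials over $\Q$.
The \emph{symbol} of $f\in\Gamma^k$ is
\[
\sigma(f)=\sum_{i_1,\ldots,i_k\ge0}
\frac{\partial^kf}{\partial t_{2i_1+1}\cdots\partial t_{2i_k+1}}\;
x_1^{i_1}\cdots x_k^{i_k}.
\]
Each monomial in the $t_a$ is sent to a nonzero multiple of the corresponding
monomial symmetric polynomial, so $\sigma$ is a linear isomorphism from
$\Gamma^k$ onto $\Sym(x_1,\ldots,x_k)$. By the Leibniz rule, for
$f\in\Gamma^k$ and $g\in\Gamma^l$ we have
\begin{equation}\label{eq:shuffle}
\sigma(fg)=\sum_I\sigma(f)(x_I)\,\sigma(g)(x_{I^c}),
\end{equation}
where $I$ runs over the $k$-element subsets of $\{1,\ldots,k+l\}$.

Finally, put $\Delta(x_1,\ldots,x_k)=\prod_{i<l}(x_i-x_l)$. If $\nu$ has at
most $k$ parts, then $\det(x_i^{\nu_l+k-l})=\Delta(x)s_\nu(x)$, where $s_\nu$
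is the Schur polynomial.

\section{A product formula}\label{sec:product}

For $a\ge0$ define
\[
u_a(x)=\begin{cases}
1,&a=0,\\
x^{(a-1)/2},&a\text{ odd},\\
2x^{a/2},&a>0\text{ even},
\end{cases}
\]
and introduce the two skew-symmetric kernels
\[
K_0(x_1,x_2)=\frac1{2(x_1-x_2)},\qquad
K_1(x_1,x_2)=-\frac{x_1+x_2}{x_1-x_2}.
\]
We begin with the entries of the Pfaffian \eqref{eq:pf}. None of them has a
constant term.

\begin{lemma}\label{l:entries}
\begin{enumerate}
\item[(a)] If $a$ is odd and $b$ is even, the linear part of $Q_{a,b}$ has
symbol $u_a(x_1)u_b(x_1)$.
\item[(b)] If $a\equiv b\equiv\varepsilon\pmod2$, where
$\varepsilon\in\{0,1\}$, then $Q_{a,b}$ has no linear part, and its quadratic
part has symbol
\[
K_\varepsilon(x_1,x_2)u_a(x_1)u_b(x_2)
+K_\varepsilon(x_2,x_1)u_a(x_2)u_b(x_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\sigma$ coefficientwise gives
\[
\sigma\bigl(\tau(z)+\tau(w)\bigr)=\frac z{1-xz^2}+\frac w{1-xw^2}
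=\frac{(z+w)(1-xzw)}{(1-xz^2)(1-xw^2)}.
\]
So the linear part of \eqref{eq:two} has symbol
\[
\frac{(z-w)(1-xzw)}{(1-xz^2)(1-xw^2)} .
\]
Only monomials $z^aw^b$ with $a+b$ odd occur here. Those with $a$ odd sum to
\[
\frac z{1-xz^2}\cdot\frac{1+xw^2}{1-xw^2}
=\sum_{a\text{ odd}}u_a(x)z^a\sum_{b\text{ even}}u_b(x)w^b,
\]
which proves (a) and the first assertion of (b).

By \eqref{eq:shuffle}, the quadratic part of \eqref{eq:two} has symbol
\begin{multline*}
\frac{(z^2-w^2)(1-x_1zw)(1-x_2zw)}{\prod_{i=1}^2(1-x_iz^2)(1-x_iw^2)}\\
=\frac{1-(x_1+x_2)zw+x_1x_2z^2w^2}{x_1-x_2}
\sum_{\alpha,\beta\ge0}
(x_1^\alpha x_2^\beta-x_1^\beta x_2^\alpha)\,z^{2\alpha}w^{2\beta},
\end{multline*}
the equality being Cauchy's $2\times2$ determinant. The term $-(x_1+x_2)zw$
gives the case $\varepsilon=1$. The terms $1$ and $x_1x_2z^2w^2$ contribute
equally to the coefficient of $z^{2\alpha}w^{2\beta}$ if $\alpha,\beta>0$,
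and only the first contributes otherwise. This gives the case
$\varepsilon=0$.
\end{proof}

Now let $\lambda$ have shifted rank $k$ and excess $j$. Write
$S(\lambda)=A\sqcup B$, where $A$ consists of $k$ elements congruent to
$\varepsilon\in\{0,1\}$ modulo $2$, and $B$ of $k-2j$ elements of the other
parity. When $j=0$ either value of $\varepsilon$ may be chosen.

\begin{theorem}\label{th:product}
The function $Q_\lambda$ has no terms of degree less than $k$, and
\[
\sigma(\hat Q_\lambda)=\pm\det\bigl(u_a(x_i)\bigr)_{1\le i\le k,\ a\in A}
\cdot\Pf\begin{pmatrix}K&U\\-U^T&0\end{pmatrix}.
\]
Here $K$ is the $k\times k$ matrix with zero diagonal and off-diagonal entries
$K_\varepsilon(x_i,x_l)$, and $U=(u_b(x_i))_{1\le i\le k,\ b\in B}$.
\end{theorem}

\begin{example}\label{e:421}
For $\lambda=421$ we have $A=\{4,2,0\}$ and $B=\{1\}$. The right side is
\begin{multline*}
2\Delta(x_1,x_2,x_3)
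\left(\frac1{x_1-x_2}-\frac1{x_1-x_3}+\frac1{x_2-x_3}\right)\\
=2(x_1^2+x_2^2+x_3^2-x_1x_2-x_1x_3-x_2x_3),
\end{multline*}
in agreement with $\hat Q_{421}=t_5t_1^2-t_3^2t_1$.
\end{example}

\begin{proof}
List $A$ before $B$ in \eqref{eq:pf}; this changes at most the sign. Expand
the Pfaffian over the perfect matchings of $S(\lambda)$, each of which has
$k-j$ pairs. If $s$ of the pairs join $A$ to $B$, then by Lemma
\ref{l:entries} the corresponding product has no terms of degree below
\[
s+2(k-j-s)=k+|B|-s .
\]
Since $s\le|B|$, there is nothing in degree less than $k$. In degree $k$ only
the matchings with $s=|B|$ contribute. Each contributes the product of the
linear parts of its entries in $A\times B$ and the quadratic parts of its
entries in $A\times A$.

We compute the symbol of this product by \eqref{eq:shuffle}. One variable is
assigned to each linear factor and two to each quadratic factor. Lemma
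\ref{l:entries}(b) then assigns the two variables of a quadratic factor to
its two indices in both possible ways. Altogether we sum over all bijections
$\pi:A\to\{1,\ldots,k\}$.

Let $X$ be the block matrix in the statement. Let $X^\pi$ be obtained by
permuting its first $k$ rows and columns so that the index $a\in A$ carries
the variable $x_{\pi(a)}$. The summand belonging to $\pi$ is
$\prod_{a\in A}u_a(x_{\pi(a)})$ times the term of $\Pf X^\pi$ belonging to
our matching. If $\varepsilon=0$ there is also a constant factor
$(-1)^{|B|}$, because $Q_{a,b}=-Q_{b,a}$. The matchings with $s<|B|$
contribute zero to $\Pf X^\pi$. Summing over the matchings, we obtain
\[
\sigma(\hat Q_\lambda)=\pm\sum_\pi\prod_{a\in A}u_a(x_{\pi(a)})\,\Pf X^\pi .
\]
The theorem follows since $\Pf X^\pi=\operatorname{sgn}(\pi)\Pf X$.
\end{proof}

For $0\le j\le k/2$ put $r=k-2j$, and let $\varphi_j$ be the substitution
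\[
\varphi_j(F)=F(v_1,v_1,v_2,v_2,\ldots,v_j,v_j,w_1,\ldots,w_r).
\]
We abbreviate this list of arguments to $(v,v,w)$. For $j>k/2$ set
$\varphi_j=0$. Also put
\[
\Pi_j=\prod_{i<l}(v_i-v_l)^4\ \prod_{i,l}(v_i-w_l)^2\ \prod_{i<l}(w_i-w_l)^2 .
\]

\begin{lemma}\label{l:special}
In the notation of Theorem \ref{th:product}, define partitions $\nu$ and
$\rho$, with at most $k$ and $r$ parts respectively, by
\begin{equation}\label{eq:nurho}
\begin{aligned}
A&=\{2(\nu_i+k-i)+\varepsilon:1\le i\le k\},\\
B&=\{2(\rho_i+r-i)+1-\varepsilon:1\le i\le r\}.
\end{aligned}
\end{equation}
Then $F=\sigma(\hat Q_\lambda)$ has the following properties.
\begin{enumerate}
\item[(a)] If $k\ge3$, then $F$ vanishes at $x_1=x_2=x_3$.
\item[(b)] If $\varepsilon=1$ and $k\ge2$, then $F$ vanishes at $x_1=x_2=0$.
If $\varepsilon=0$ and $0\notin A$, then $F$ is divisible by $x_1\cdots x_k$.
\item[(c)] We have $\varphi_{j+1}(F)=0$, and for some nonzero constant $C$,
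\[
\varphi_j(F)=C\,(v_1\cdots v_j)^\varepsilon\,\Pi_j\;s_\nu(v,v,w)\,s_\rho(w).
\]
\end{enumerate}
\end{lemma}

In particular $\hat Q_\lambda\ne0$, which is the theorem of \cite{CDTY}.

\begin{proof}
Expand the Pfaffian in Theorem \ref{th:product} according to the entries
taken from $K$. Up to a nonzero constant, $F$ equals
\begin{equation}\label{eq:expand}
s_\nu(x)\sum_M\pm\left(\Delta(x)
\prod_{\{i<l\}\in M}\frac{(x_i+x_l)^\varepsilon}{x_i-x_l}\right)
\Delta(x_J)\,s_\rho(x_J).
\end{equation}
Here $M$ runs over the sets of $j$ disjoint pairs in $\{1,\ldots,k\}$, and
$J$ is the set of $r$ indices not covered by $M$. The expression in
parentheses is a polynomial divisible by $x_i-x_l$ for every pair
$\{i,l\}\notin M$.

At most one pair from $\{1,2,3\}$ lies in $M$, which gives (a). If
$\varepsilon=1$, each summand is divisible by $x_1-x_2$ or by $x_1+x_2$. If
$\varepsilon=0$ and $0\notin A$, then $\nu_k\ge1$, so $x_1\cdots x_k$ divides
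$s_\nu$. This gives (b).

If $j+1\le k/2$, then $M$ omits one of the pairs
$\{1,2\},\ldots,\{2j+1,2j+2\}$. Hence $\varphi_{j+1}(F)=0$. For the same
reason, only the summand with $M=\{\{1,2\},\ldots,\{2j-1,2j\}\}$ survives
$\varphi_j$. Its parenthesis becomes
\[
(2^jv_1\cdots v_j)^\varepsilon\prod_{i<l}(v_i-v_l)^4
\prod_{i,l}(v_i-w_l)^2\;\Delta(w),
\]
and $x_J$ becomes $w$. This proves (c).
\end{proof}

\section{The span of the bottom $Q$-functions}\label{sec:space}

We treat three families of strict partitions together:
\begin{itemize}
\item $\mathcal P_0$ consists of all strict partitions;
\item $\mathcal P_1$ consists of those $\lambda$ for which at least half the
elements of $S(\lambda)$ are odd;
\item $\mathcal P_2$ consists of those $\lambda$ of even length for which at
least half the parts are even.
\end{itemize}
Let $c\in\{0,1,2\}$ and $|S(\lambda)|=2m$. Call $\lambda$
\emph{$c$-standard} if $S(\lambda)$ has at least $m$ elements of the parity
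of $c$, and the $m$ smallest of them are
\[
c,\ c+2,\ \ldots,\ c+2m-2 .
\]
Such a partition lies in $\mathcal P_c$. A nonempty strict partition is
$0$-standard exactly when, for some $m\ge1$, it has $2m-1$ parts and these
include $2,4,\ldots,2m-2$.

Let $W^c_k$ be the space of $F\in\Sym(x_1,\ldots,x_k)$ which vanish whenever
three variables are equal, and also whenever $3-c$ variables are zero. A
condition involving more than $k$ variables is vacuous, and for $c=0$ the
second condition follows from the first. Put
\[
W^c_{k,j}=\{F\in W^c_k:\varphi_{j+1}(F)=0\},
\]
so that
\[
0=W^c_{k,-1}\subseteq W^c_{k,0}\subseteq\cdots\subseteq
W^c_{k,\lfloor k/2\rfloor}=W^c_k .
\]
This filtration and the next lemma are from Feigin and Stoyanovsky \cite{FS}.
We include a proof.

\begin{lemma}\label{l:div}
Let $c\in\{0,1\}$, $0\le j\le k/2$, and $F\in W^c_{k,j}$. Then
\[
\varphi_j(F)\in(v_1\cdots v_j)^c\,\Pi_j\cdot\bigl(\Sym(v)\otimes\Sym(w)\bigr).
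\]
\end{lemma}

\begin{proof}
Both $\varphi_j(F)$ and $(v_1\cdots v_j)^c\,\Pi_j$ are symmetric in $v$ and
in $w$. So it suffices to check divisibility for one factor of each kind that
occurs.

Since $\varphi_{j+1}(F)=0$, the polynomial $\varphi_j(F)$ vanishes at
$w_1=w_2$. By symmetry it is divisible by $(w_1-w_2)^2$.

Along $x_1=x_2=x_3$ the three derivatives $\partial F/\partial x_i$, $i\le3$,
are equal by symmetry. Their sum is zero because $F$ vanishes there. So each
is zero, and $(v_1-w_1)^2$ divides $\varphi_j(F)$.

Next consider $G=F(y+e_1,\ldots,y+e_4,x_5,\ldots,x_k)$ as a polynomial in
$e=(e_1,\ldots,e_4)$. Each homogeneous component of $G$ is symmetric and
vanishes when three of the $e_i$ are equal. The constant component is
therefore zero. The quadratic component has the form
$\alpha(\sum e_i)^2+\beta\sum e_i^2$. Evaluating at $(0,0,0,1)$ and
$(1,1,1,0)$ gives $\alpha+\beta=9\alpha+3\beta=0$, so it is zero too. By
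symmetry $G(d,d,-d,-d)$ is even in $d$, and hence it is divisible by $d^4$.
Taking $y=(v_1+v_2)/2$ and $d=(v_1-v_2)/2$ shows that $(v_1-v_2)^4$ divides
$\varphi_j(F)$.

Finally, if $c=1$ then $\varphi_j(F)$ vanishes at $v_1=0$.
\end{proof}

The second ingredient tells us which partitions $\nu$ to keep.

\begin{lemma}\label{l:double}
Let $v=(v_1,\ldots,v_j)$ and $w=(w_1,\ldots,w_r)$. The products
$s_\nu(v,v,w)s_\rho(w)$ with $\ell(\nu)\le j$ and $\ell(\rho)\le r$ form a
basis of $\Sym(v)\otimes\Sym(w)$.
\end{lemma}

\begin{proof}
We first show that the $s_\nu(v,v)$ with $\ell(\nu)\le j$ form a basis of
$\Sym(v)$. Repeating each variable doubles every power sum. So for
$\nu\vdash d$,
\[
s_\nu(v,v)=\sum_{\kappa\vdash d,\ \ell(\kappa)\le j}g_{\nu\kappa}\,s_\kappa(v),
\qquad
g_{\nu\kappa}=\sum_{\mu\vdash d}\frac{2^{\ell(\mu)}}{z_\mu}\,
\chi^\nu(\mu)\chi^\kappa(\mu),
\]
where the $\chi^\nu$ are the irreducible characters of the symmetric group
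and $z_\mu$ is the centralizer order. The characters are linearly independent
and the weights $2^{\ell(\mu)}/z_\mu$ are positive. Thus $(g_{\nu\kappa})$ is
positive definite, and its principal submatrix on the partitions with at most
$j$ parts is invertible.

Now $s_\nu(v,v,w)$ equals $s_\nu(v,v)$ plus terms of smaller degree in $v$.
By induction on the degree in $v$, the $s_\nu(v,v,w)$ with $\ell(\nu)\le j$
form a basis of $\Sym(v)\otimes\Sym(w)$ as a module over $\Sym(w)$. The lemma
follows, since the $s_\rho(w)$ form a basis of $\Sym(w)$.
\end{proof}

\begin{theorem}\label{th:basis}
Let $c\in\{0,1,2\}$, $k\ge1$ and $0\le j\le k/2$. The symbol map carries
\[
\operatorname{span}_\Q\{\hat Q_\lambda:\lambda\in\mathcal P_c,\
\srank\lambda=k,\ \lambda\text{ has excess at most }j\}
\]
onto $W^c_{k,j}$. The $\hat Q_\lambda$ in this set for which $\lambda$ is
$c$-standard form a basis of the span.

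In particular, for every $n$ the functions $\hat Q_\lambda$ with
$\lambda\vdash n$ $c$-standard form a basis of
$\operatorname{span}_\Q\{\hat Q_\lambda:\lambda\in\mathcal P_c,\
\lambda\vdash n\}$.
\end{theorem}

\begin{example}
There are fifteen strict partitions of $12$, and four of them are
$0$-standard. The resulting basis is
\begin{align*}
\hat Q_{(12)}&=t_{11}t_1+t_9t_3+t_7t_5, &
\hat Q_{921}&=2t_{11}t_1-2t_9t_3,\\
\hat Q_{732}&=2t_7t_5-2t_9t_3, &
\hat Q_{642}&=\tfrac12(t_5t_1-t_3^2)^2 .
\end{align*}
\end{example}

\begin{proof}
By Lemma \ref{l:special} all the symbols in question lie in $W^c_{k,j}$. Here
we take $\varepsilon=1$ if $c=1$, and $\varepsilon=0$ if $c=2$. It remains to
show that the $c$-standard ones form a basis of $W^c_{k,j}$.

First let $c\in\{0,1\}$. We use induction on $j$, starting from
$W^c_{k,-1}=0$. The kernel of $\varphi_j$ on $W^c_{k,j}$ is $W^c_{k,j-1}$. By
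Lemma \ref{l:div}, we therefore have an injection
\begin{equation}\label{eq:inj}
W^c_{k,j}/W^c_{k,j-1}\longrightarrow\Sym(v)\otimes\Sym(w),\qquad
F\longmapsto\frac{\varphi_j(F)}{(v_1\cdots v_j)^c\,\Pi_j}.
\end{equation}

A $c$-standard partition of shifted rank $k$ and excess $j$ is given by
\eqref{eq:nurho} with $\varepsilon=c$. The defining condition says that the
$m=k-j$ smallest elements of $A$ are as small as possible. This means
$\ell(\nu)\le j$, and it puts no restriction on $\rho$. By Lemma
\ref{l:special}(c), the map \eqref{eq:inj} sends the corresponding symbols to
nonzero multiples of the basis elements of Lemma \ref{l:double}, each
occurring once. Hence \eqref{eq:inj} is an isomorphism, and these symbols
give a basis of the quotient. This completes the induction.

Now let $c=2$. Multiplication by $x_1\cdots x_k$ is an isomorphism from
$W^0_{k,j}$ onto $W^2_{k,j}$. Adding $2$ to every even element of
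$S(\lambda)$ is a bijection from $0$-standard to $2$-standard partitions, and
it preserves shifted rank and excess. By \eqref{eq:expand} it multiplies the
symbol by a nonzero constant times $x_1\cdots x_k$. So this case follows from
the case $c=0$.

For the last assertion, take $j=\lfloor k/2\rfloor$ and sum over $k$. We may
then restrict to $|\lambda|=n$, since $\hat Q_\lambda$ is homogeneous of
weight $|\lambda|$ when $t_a$ is given weight $a$.
\end{proof}

When $j=0$ the function $\hat Q_\lambda$ is a multiple of the Hankel minor
$\det(t_{a+b})_{a\in A,\,b\in B}$. So the first step of the filtration is a
span of Hankel minors, as in the ordinary case \cite{CS}. The later steps
come from the quadratic entries of Schur's Pfaffian.

\section{Dimension of the span}\label{sec:dim}

Write $(q)_i=(1-q)(1-q^2)\cdots(1-q^i)$, and for $c\in\{0,1,2\}$ set
\[
G_c(\xi,q)=\sum_{m\ge j\ge0}
\frac{\xi^{m+j}\,q^{m^2+j^2+e_c}}{(q)_{m-j}\,(q)_j},
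\qquad e_0=0,\quad e_1=j,\quad e_2=m+j .
\]
We quote two facts, due to Gordon \cite{Go} and Andrews \cite{An}; see also
\cite[Ch.~7]{AnB}. First, $G_c(\xi,q)=\sum_\mu\xi^{\ell(\mu)}q^{|\mu|}$,
summed over the partitions $\mu$ which have at most $2-c$ parts equal to $1$
and satisfy $\mu_i-\mu_{i+2}\ge2$ for $1\le i\le\ell(\mu)-2$. Second,
\[
G_c(1,q)=\prod_{\substack{i\ge1\\ i\not\equiv0,\ \pm(3-c)\ (\mathrm{mod}\ 7)}}
\frac1{1-q^i}.
\]

\begin{corollary}\label{cor:dim}
Let $c\in\{0,1,2\}$.
\begin{enumerate}
\item[(a)] The dimension of
$\operatorname{span}_\Q\{\hat Q_\lambda:\lambda\in\mathcal P_c,\
\lambda\vdash n\}$ is the number of partitions $\mu$ of $n$ into odd parts,
at most $2-c$ of them equal to $1$, such that $\mu_i-\mu_{i+2}\ge4$ for
$1\le i\le\ell(\mu)-2$.
\item[(b)] The dimension of
$\operatorname{span}_\Q\{\hat Q_\lambda:\lambda\in\mathcal P_c,\
|\lambda|+\srank\lambda=2N\}$ is the number of partitions of $N$ into parts
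not congruent to $0$ or $\pm(3-c)$ modulo $7$.
\end{enumerate}
\end{corollary}

For the family of all strict partitions, the dimensions in (a) for
$n=1,\ldots,20$ are
\[
1,1,1,1,1,2,2,2,3,3,4,4,5,5,7,7,8,9,10,12 .
\]

\begin{proof}
Let $c\in\{0,1\}$, and let $\lambda$ be $c$-standard of shifted rank $k=m+j$
and excess $j$. Then $r=m-j$, and \eqref{eq:nurho} gives
\[
\frac{|\lambda|+k}2=|\nu|+|\rho|+\frac{k^2+r^2}2+c\,\frac{k-r}2
=|\nu|+|\rho|+m^2+j^2+e_c .
\]
Here $\nu$ and $\rho$ are arbitrary partitions with at most $j$ and $m-j$
parts. Passing from $0$-standard to $2$-standard partitions adds $k=e_2$ to
the left side. So for all three values of $c$,
\[
\sum_{\lambda\ c\text{-standard}}
\xi^{\srank\lambda}\,q^{(|\lambda|+\srank\lambda)/2}=G_c(\xi,q).
\]
Now apply Theorem \ref{th:basis}. Setting $\xi=1$ gives (b). The generating
function for (a) is $G_c(q^{-1},q^2)$, and this substitution replaces each
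part $\mu_i$ by $2\mu_i-1$.
\end{proof}

\section{Relations satisfied by the bottom $Q$-functions}\label{sec:relations}

The description of the span can be stated without symbols. Put
\[
D(z)=\sum_{i\ge0}z^i\frac{\partial}{\partial t_{2i+1}} .
\]

\begin{theorem}\label{th:pde}
An element $f\in\Gamma$ is a linear combination of bottom Schur $Q$-functions
if and only if $D(z)^3f=0$. It is a linear combination of the
$\hat Q_\lambda$ with $\lambda\in\mathcal P_c$ if and only if, in addition,
its degree in $t_1$ is at most $2-c$.
\end{theorem}

\begin{proof}
All the conditions respect the decomposition $\Gamma=\bigoplus_k\Gamma^k$,
and the constants are spanned by $\hat Q_\emptyset=1$. So let
$f\in\Gamma^k$ with $k\ge1$. If $k<3$ then $D(z)^3f=0$. Otherwise the
definition of $\sigma$ gives
\[
\sigma\bigl(D(z)^3f\bigr)=\sigma(f)(z,z,z,x_1,\ldots,x_{k-3}).
\]
In the same way, applying $\partial/\partial t_1$ to $f$ sets one variable of
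$\sigma(f)$ equal to zero. The stated conditions therefore say that
$\sigma(f)\in W^c_k$, and Theorem \ref{th:basis} applies.
\end{proof}

For a strict partition $\lambda\vdash n$, let $\zeta^\lambda$ be a
corresponding irreducible spin character of the double cover of the symmetric
group. With the standard choice of class representatives, Schur's formula
(see \cite{Ste}) reads
\[
Q_\lambda=\sum_\mu 2^{\lceil(\ell(\lambda)+\ell(\mu))/2\rceil}\,
\zeta^\lambda(\mu)\,\frac{p_\mu}{z_\mu},
\]
where $\mu$ runs over the partitions of $n$ into odd parts. Let
$\mathcal O(n,k)$ be the set of such $\mu$ with exactly $k$ parts. We regard
a function on $\mathcal O(n,k)$ as a symmetric function of the parts.

\begin{corollary}
A rational-valued function $g$ on $\mathcal O(n,k)$ is a linear combination of
the restrictions of the $\zeta^\lambda$ with $\srank\lambda=k$ if and only if
\[
\sum_{\substack{a+b+d=n-|\nu|\\ a,b,d\ge1\text{ odd}}}
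g(a,b,d,\nu_1,\ldots,\nu_{k-3})=0
\]
for every partition $\nu$ into $k-3$ odd parts. The sum is over ordered
triples, and there is no condition when $k<3$.
\end{corollary}

\begin{example}
For $n=7$ and $k=3$ the only condition is $3g(5,1,1)+3g(3,3,1)=0$. Example
\ref{e:421} confirms that $\zeta^{421}(5,1,1)=-\zeta^{421}(3,3,1)$.
\end{example}

\begin{proof}
Attach to $g$ the element $f\in\Gamma^k$ of weight $n$ with
$\partial^kf/\partial t_{\mu_1}\cdots\partial t_{\mu_k}=g(\mu)$. If
$\srank\lambda=k$, Schur's formula shows that the restriction of
$\zeta^\lambda$ corresponds to a nonzero multiple of $\hat Q_\lambda$. The
displayed sums are the coefficients of
$\sigma(f)(z,z,z,x_1,\ldots,x_{k-3})$. The result now follows from Theorem
\ref{th:pde}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} G. E. Andrews, An analytic generalization of the
Rogers--Ramanujan identities for odd moduli, \emph{Proc. Nat. Acad. Sci.
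U.S.A.} {\bf 71} (1974), 4082--4085.

\bibitem{AnB} G. E. Andrews, ``The Theory of Partitions,'' Addison-Wesley,
Reading, MA, 1976.

\bibitem{CDTY} W. Y. C. Chen, D. Q. J. Dou, R. L. Tang and A. L. B. Yang,
The srank conjecture on Schur's $Q$-functions, arXiv preprint, 2008.

\bibitem{Cl} P. Clifford, Minimal bar tableaux, \emph{Ann. Comb.} {\bf 9}
(2005), 281--291.

\bibitem{CS} P. Clifford and R. P. Stanley, Bottom Schur functions,
\emph{Electron. J. Combin.} {\bf 11} (2004), \#R67.

\bibitem{FS} B. L. Feigin and A. V. Stoyanovsky, Functional models for
representations of current algebras and semi-infinite Schubert cells,
\emph{Funct. Anal. Appl.} {\bf 28} (1994), 55--72.

\bibitem{Go} B. Gordon, A combinatorial generalization of the
Rogers--Ramanujan identities, \emph{Amer. J. Math.} {\bf 83} (1961),
393--399.

\bibitem{Mac} I. G. Macdonald, ``Symmetric Functions and Hall Polynomials,''
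2nd ed., Oxford Univ. Press, Oxford, 1995.

\bibitem{MiR} M. Milovanovi\'c and N. Read, Edge excitations of paired
fractional quantum Hall states, \emph{Phys. Rev. B} {\bf 53} (1996),
13559--13582.

\bibitem{MR} G. Moore and N. Read, Nonabelions in the fractional quantum Hall
effect, \emph{Nuclear Phys. B} {\bf 360} (1991), 362--396.

\bibitem{Ste} J. R. Stembridge, Shifted tableaux and the projective
representations of symmetric groups, \emph{Adv. Math.} {\bf 74} (1989),
87--134.

\end{thebibliography}
\end{document}
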